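# LOW TEMPERATURE THERMODYNAMICS OF THE MULTISPECIES CALOGERO-SUTHERLAND MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the low temperature free energy of the multispecies Calogero-Sutherland model on a circle with interaction parameters $g_{ij}=\alpha m_im_j$. The result is proved for arbitrary positive masses and $\alpha$, with an error bound which is uniform in the ordering of the particles and in the size of the system. The term of order $T^2$ is that of a Gaussian conformal field theory. We obtain the term of order $T^3$, which is the first to depend on the statistics, and show that it is the same for all orderings. To this order the model is an ideal exclusion gas of a single species, whose statistics parameter we find explicitly. The same estimate proves that the low-lying levels converge to those of a free boson. No excited wave functions are needed in the derivation.

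## 1. Introduction

The Calogero-Sutherland (CS) model [1,2] is the standard example of an ideal gas with exclusion statistics [3,4]. It has an extension to particles of different masses in which the ground state remains exactly known, provided that the interaction parameters are $g_{ij}=\alpha m_im_j$ [5,6]. The particles cannot pass each other, so every cyclic ordering of the masses defines a separate sector.

Sen [6] argued from approximate wave functions that the low-energy excitations of this model are those of a Gaussian field with central charge one. This gives the term of order $T^2$ in the free energy. The statistics first appears in the term of order $T^3$ [7], which could not be obtained in that way. Three questions were therefore left open in Ref. [6]. What is this term? Does it depend on the sector? Does it describe mutual statistics, or a single effective species?

Later work has produced algebraic families of exact states [8], exact eigenfunctions for special masses of both signs [9], and the thermodynamics of ideal multispecies exclusion gases [10]. The closest result to ours is that of Bardek, Feinberg and Meljanac [11], who expanded a collective field Hamiltonian to quadratic order about the uniform state. They found one branch with the small-momentum dispersion of a single species model and calculated its effective parameters. They also found further branches with quadratic dispersion. The idea of an effective single species thus belongs to Refs. [6,11]. However, the collective field calculation is a formal continuum approximation which does not resolve the sectors. To our knowledge, even the $T^2$ term has not been proved for unequal positive masses.

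In this paper we answer the three questions by proving an expansion of the partition function of the microscopic Hamiltonian in every sector. We bound the logarithm of the partition function above and below by two averages of one determinant, and show that the two averages agree to the required order. The identity behind these bounds is a form of the Nicolai map and the Witten index for a Langevin equation [12]. The linearized Langevin equation is that of Helffer and Sjöstrand [13]. Testing it against smooth functions of the particle positions, and using moment identities to control the density, are ideas from random matrix theory [14,15].

The paper is arranged as follows. In Sec. 2, we define the model and state the result. In Sec. 3, we write the partition function as a sum over periodic paths. Secs. 4 and 5 bound the density fluctuations and the number of slow modes. In Sec. 6, we study the propagation of long waves, and in Sec. 7 we complete the proof. The consequences for the spectrum, the thermodynamics and the statistics are derived in Sec. 8.

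## 2. The Model and the Main Result

We set $\hbar=k_B=1$ and consider $N\ge2$ particles on a circle of length $L$, with

$$H=\sum_i\frac{p_i^2}{2m_i}+\frac{\pi^2}{L^2}\sum_{i<j}g_{ij}(g_{ij}-1)\frac{m_i+m_j}{2m_im_j}\frac1{\sin^2[\pi(x_i-x_j)/L]},\qquad g_{ij}=\alpha m_im_j. \tag{1}$$

Here $\alpha>0$, and the masses lie in a fixed interval $[m_-,m_+]$ with $m_->0$. We label the particles so that $x_1<\dots<x_N<x_1+L$. The sequence $m_1,\dots,m_N$ then specifies the sector. Let $M=\sum_jm_j$. The ground state is $\Psi_0=e^{-W}$, with energy $E_0$, where [5,6]

$$W=\sum_{i<j}g_{ij}\,w(x_j-x_i),\qquad w(r)=-\ln\Big|\sin\frac{\pi r}L\Big|,\qquad E_0=\frac{\pi^2\alpha^2}{6L^2}\Big(M^3-\sum_jm_j^3\Big). \tag{2}$$

All norms, gradients and adjoints on $\mathbb C^N$ refer to the inner product $\langle u,u'\rangle=\sum_jm_j\bar u_ju'_j$. The relative coordinates lie in $V=\{x\in\mathbb R^N:\sum_jm_jx_j=0\}$, and the ordering restricts them to a simplex $\Omega\subset V$. After removing the centre of mass and conjugating by $\Psi_0$, the operator $H-E_0$ becomes

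$$K=-\tfrac12\Delta+\nabla W\cdot\nabla .$$

It acts in $L^2(\Omega,\mu)$, where $\mu$ is the probability measure proportional to $e^{-2W}dx$. Precisely, $K$ is defined by closing the form $\frac12\int\|\nabla f\|^2d\mu$ on Lipschitz functions. This is the usual boundary condition $\Psi\sim|x_i-x_j|^{g_{ij}}$. We write $Z(\beta)=\mathrm{Tr}\,e^{-\beta K}$, and restore the centre of mass in Sec. 8.

The answer involves three quantities, none of which depends on the ordering:

$$\sigma=\frac ML,\qquad v=\pi\alpha\sigma,\qquad c=\frac1M\sum_j(1-\alpha m_j^2). \tag{3}$$

Momenta such as $q$ always run over multiples of $2\pi/L$.

**Theorem.** *There is a constant $C$, depending only on $\alpha$ and $m_\pm$, such that for every $N$, every $L$, every sector and every $\beta$ with $t=\sigma^2\beta\ge2$,*

$$\Big|\ln Z(\beta)+\sum_{q\ne0}\ln\big(1-e^{-\beta v|q|}\big)+\frac{\beta c}2\sum_{q\ne0}\frac{q^2}{e^{\beta v|q|}-1}\Big|\le CN\,\frac{(\ln t)^{7/2}}{t^{5/2}}. \tag{4}$$

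In a large system the two sums, with their prefactors, are of order $N/t$ and $N/t^2$. Eq. (4) is the partition function of free bosons of energy $v|q|+cq^2/2$, expanded to first order in $c$.

Since $K$ scales as $L^{-2}$, it suffices to prove (4) for $\sigma=1$. Until Sec. 8 we therefore take $M=L$ and $v=\pi\alpha$. Constants denoted by $C$, or implied by $O(\cdot)$, depend only on $\alpha$ and $m_\pm$, except in the proofs of Lemmas 1 and 2.

## 3. A Sum over Periodic Paths

We first smooth the singularities. For small $\delta$, let $w_\delta$ equal $w$ on $[\delta,L-\delta]$, and continue it to the real line by its second order Taylor polynomials at the two end points. This defines $W_\delta,\mu_\delta,K_\delta$ and $Z_\delta$, now on all of $V$. The Hessian $A(x)$ of $W_\delta$ is given by

$$\langle u,Au\rangle=\alpha\sum_{i<j}m_im_j\,w_\delta''(x_j-x_i)\,|u_i-u_j|^2. \tag{5}$$

It is bounded and annihilates the constant vector. On $V$ it is at least $\kappa=\pi^2\alpha/L$.

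Let $\Omega_\delta$ be the set where $x_j-x_i\in[\delta,L-\delta]$ for all $i<j$. Define $\epsilon_\delta(x)$ to be zero on $\Omega_\delta$, and $1+\sum_{i<j}|w'_\delta(x_j-x_i)|$ elsewhere. Let $\mathcal K_t(x,y)$ be the kernel of $e^{-tK_\delta}$ with respect to $\mu_\delta$.

**Lemma 1.** *As $\delta\to0$ with all other parameters fixed, $Z_\delta(\beta)\to Z(\beta)$ and $\int\epsilon_\delta(x)\mathcal K_\beta(x,x)\,d\mu_\delta\to0$.*

*Proof.* For a convex potential, Wang's Harnack inequality [16] states that

$$|e^{-tK_\delta}f(x)|^2\le e^{\|x-y\|^2/t}\,\big(e^{-tK_\delta}f^2\big)(y).$$

Convexity also gives $\|\nabla e^{-tK_\delta}f\|\le e^{-tK_\delta}\|\nabla f\|$. The weight $e^{-2W_\delta}$ decreases to $e^{-2W}1_\Omega$. We integrate the Harnack inequality over $y$ in a ball of radius $R$ containing $\Omega$, and obtain for small $\delta$

$$\mathcal K_{2t}(x,x)\le2e^{(\|x\|+R)^2/t}. \tag{6}$$

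For $r<\delta$ we have

$$e^{-2gw_\delta(r)}\le(\pi\delta/L)^{2g}e^{-g(\delta-r)^2/\delta^2},\qquad |w'_\delta(r)|\le C(2\delta-r)/\delta^2 .$$

For $\delta\le r\le L/2$ we have $e^{-2gw}\le(\pi r/L)^{2g}$ and $|w'|\le1/r$. The same bounds hold at the other end of the interval. Hence $\int(1+\epsilon_\delta)^pe^{b\|x\|^2}d\mu_\delta$ stays bounded for $p=1+\alpha m_-^2$ and any fixed $b$. Since $\mu_\delta(V\setminus\Omega_\delta)\to0$, Hölder's inequality and (6) prove the second statement. They also show that $Z_\delta(\beta/2)$ stays bounded.

Let $\lambda_n^\delta$ and $\lambda_n$ be the eigenvalues of $K_\delta$ and $K$. Fixed trial functions give $\limsup\lambda_n^\delta\le\lambda_n$. Conversely, a normalized eigenfunction with eigenvalue at most $E$ satisfies

$$|f(x)|^2\le e^{2E}\mathcal K_2(x,x),\qquad \|\nabla f(x)\|^2\le2Ee^{2E}\mathcal K_2(x,x).$$

Along subsequences, the first $n$ eigenfunctions therefore converge locally uniformly to functions which are Lipschitz on $\Omega$ and orthonormal in $L^2(\mu)$. Lower semicontinuity of the form and the min-max principle give $\lambda_n\le\liminf\lambda_n^\delta$. Finally, the bound on $Z_\delta(\beta/2)$ gives $e^{-\beta\lambda_n^\delta}\le C/n^2$, so the traces converge. ∎

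We now drop the subscript from $W,\mu,K$ and $Z$. The operator $-K$ generates the Langevin equation $dx=-\nabla W\,dt+dB$, where $B$ is a standard Brownian motion in $V$. Let $\mathbb Q$ be the thermal probability measure on paths of period $\beta$. Its finite dimensional distributions are

$$Z^{-1}\prod_l\mathcal K_{t_{l+1}-t_l}(x^{l},x^{l+1})\,\mu(dx^{l}),$$

where the last point is joined to the first.

Along a path, define $U(t,s)$ by $\partial_tU(t,s)=-A(x(t))U(t,s)$ and $U(s,s)=1$. This is a contraction on $\mathbb C^N$ which fixes the constant vector and preserves $V$. For $U=U(\beta,0)$, we set

$$F=-\ln\det\nolimits_V(1-U)=\sum_{k\ge1}\frac{\mathrm{tr}\,U^k-1}k. \tag{7}$$

The series converges uniformly, because $U$ has norm at most $e^{-\kappa\beta}$ on $V$.

**Lemma 2.** *The measure $\mathbb P=Ze^{-F}\mathbb Q$ is a probability measure, and*

$$\mathbb E_{\mathbb P}F\le\ln Z(\beta)\le\mathbb E_{\mathbb Q}F. \tag{8}$$

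*Proof.* For a given noise, the solution map $x(0)\mapsto x(\beta)$ is a strict contraction with derivative $U$. Thus $x(0)\mapsto x(0)-x(\beta)$ is a diffeomorphism of $V$ with Jacobian $\det_V(1-U)>0$. For any test function $\chi$,

$$\int dx(0)\,\chi\big(x(0)-x(\beta)\big)\det\nolimits_V(1-U)=\int\chi(y)\,dy.$$

We average this over the noise and use Girsanov's formula. The left side becomes $\int\chi(y)\mathcal G(y)dy$, where

$$\mathcal G(y)=\frac{e^{-\|y\|^2/2\beta}}{(2\pi\beta)^{(N-1)/2}}\int dx\;e^{W(x)-W(x-y)}\,\mathbb E_{x\to x-y}\Big[e^{-\frac12\int_0^\beta(\|\nabla W\|^2-\Delta W)dt}\det\nolimits_V(1-U)\Big].$$

The expectation is over the Brownian bridge. Now $\|\nabla W\|^2-\Delta W$ grows quadratically, $W(x)-W(x-y)$ grows at most linearly in $x$, and the determinant is at most $2^N$. Hence $\mathcal G$ is continuous by dominated convergence, and so $\mathcal G(0)=1$. By the Feynman-Kac formula, $\mathcal G(0)=Z\,\mathbb E_{\mathbb Q}e^{-F}$. The two inequalities express the positivity of the relative entropies of $\mathbb P$ and $\mathbb Q$ with respect to each other. ∎

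From now on $\mathbb E$ denotes either of the two averages. A shift of time changes $U$ by a cyclic permutation of two factors, and a reversal of time replaces $U$ by $U^*$. Neither changes $F$, so both measures are invariant under these operations.

Since $\mathbb P\le2^NZ\,\mathbb Q$, Lemma 1 gives $\mathbb E\epsilon_\delta\to0$. **All the estimates below hold up to an additive term which vanishes as $\delta\to0$ with the other parameters fixed.** We do not display this term.

On half a period, a periodic path is close to a solution of the Langevin equation. Put $\tau=\beta/2$.

**Lemma 3.** *Under either measure there are a Brownian motion $B$ and an adapted process $h$, both in $V$, such that on $[0,\tau]$*

$$dx=(-\nabla W+h)\,dt+dB, \tag{9}$$

$$\iota:=\frac1{L\tau}\,\mathbb E\int_0^\tau\|h\|^2dt\le\frac4{L\beta}\big(\ln Z(\tau)+\mathbb E|F|\big). \tag{10}$$

*Proof.* We compare with the Langevin process started from the probability measure $\mathcal K_\tau(x,x)\mu(dx)/Z(\tau)$. On $[0,\tau]$, the density of $\mathbb Q$ with respect to this process is

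$$\frac{Z(\tau)}{Z(\beta)}\,\frac{\mathcal K_\tau(x(\tau),x(0))}{\mathcal K_\tau(x(0),x(0))}.$$

We have $\mathcal K_\tau(x,y)^2\le\mathcal K_\tau(x,x)\mathcal K_\tau(y,y)$, and $x(0)$ and $x(\tau)$ have the same law. The logarithm of the density therefore has mean at most $\ln Z(\tau)-\ln Z(\beta)$ under either measure.

The relative entropy of our measure with respect to $\mathbb Q$ is zero or $\ln Z(\beta)-\mathbb EF$, and restriction to $[0,\tau]$ can only decrease it. As $Z\ge1$, the relative entropy with respect to the Langevin process is at most $\ln Z(\tau)+\mathbb E|F|$.

By Föllmer's theorem [17], a path measure of finite relative entropy with respect to such a diffusion has the form (9), with $\frac12\mathbb E\int\|h\|^2dt$ bounded by that entropy. ∎

## 4. Density Fluctuations

We introduce the unit vectors and the modes of the mass density

$$e_q=L^{-1/2}\big(e^{iqx_1},\dots,e^{iqx_N}\big),\qquad p_q=\frac1L\sum_jm_je^{iqx_j}. \tag{11}$$

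For $q>0$ there is the identity

$$w''(r)(1-e^{-iqr})+iq\,w'(r)=\frac\pi L\Big[q+2\sum_{0<a<q}(q-a)e^{-iar}\Big]. \tag{12}$$

To see this, put $\zeta=e^{-2\pi ir/L}$ and $q=2\pi n/L$. The left side is $(2\pi/L)^2$ times

$$\frac n2\,\frac{1+\zeta}{1-\zeta}-\frac{\zeta(1-\zeta^n)}{(1-\zeta)^2}=\frac n2+\sum_{l=1}^{n-1}(n-l)\zeta^l.$$

At $r=0$, the right side of (12) equals $q^2/2$.

We apply Itô's formula to (9), noting that $B_j$ has variance $(1/m_j-1/L)t$. We then sum (12) over the particles, adding and subtracting the term with $r=0$. The result is

$$de_q-Ae_q\,dt=-vq\,e_q\,dt+(-\xi_q+iqh)\,e_q\,dt+iq\,e_q\,dB, \tag{13}$$

where products are taken componentwise, and

$$\xi_{q,j}=r_q(x_j)+\frac{q^2}2\Big(c_j-\frac1L\Big),\qquad r_q(y)=2v\sum_{0<a<q}(q-a)p_ae^{-iay},\qquad c_j=\frac1{m_j}-\alpha m_j. \tag{14}$$

Note that $L^{-1}\sum_jm_jc_j=c$.

Outside $\Omega_\delta$, Eq. (13) has an additional drift. For $r<\delta$ we have $|r|w_\delta''(r)\le C|w_\delta'(r)|$, and similarly at the other end. This drift is therefore bounded by $\epsilon_\delta$ times a constant independent of $\delta$, and its mean norm tends to zero.

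Let $S(\Lambda)=\sum_{0<|q|\le\Lambda}|p_q|^2$.

**Lemma 4.** *For all $\Lambda>0$ and $q>0$,*

$$\mathbb ES(\Lambda)\le C(\Lambda^2+\iota),\qquad\mathbb E\|\xi_qe_q\|^2\le Cq^2(q^2+\iota). \tag{15}$$

*Proof.* Let $\mathcal P_\eta(y)=L^{-1}\sum_qe^{-|q|\eta+iqy}$ be the Poisson kernel. It is positive, has integral one, and satisfies $|\partial_\eta\mathcal P_\eta|\le\mathcal P_\eta/\eta$. Define

$$G_\eta(y)=2\sum_{q>0}p_qe^{-iqy-q\eta},\qquad\varrho_\eta(y)=\sum_jm_j\mathcal P_\eta(y-x_j)=1+\mathrm{Re}\,G_\eta(y),$$

$$\mathcal D_\eta=\frac1L\int_0^L(1+\varrho_\eta)|G_\eta|^2dy.$$

We will show that

$$\mathbb E\mathcal D_\eta\le C(\eta^{-2}+\iota). \tag{16}$$

Consider the smoothed logarithmic energy $\Phi=\sum_{q>0}e^{-2q\eta}|p_q|^2/q$, a smooth function with bounded derivatives. The inner product of (13) with the constant vector gives the equation for $p_q$. The quadratic variation of $p_q$ grows at the rate $q^2(1-|p_q|^2)/L$. With $\tilde p_q=L^{-1}\sum_jm_jc_je^{iqx_j}$, we find on $\Omega_\delta$

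$$-K\Phi=\sum_{q>0}e^{-2q\eta}\Big[-2v\,\mathrm{Re}\,\bar p_q\Big(p_q+\sum_{0<a<q}p_ap_{q-a}\Big)-q\,\mathrm{Re}\,\bar p_q\tilde p_q+\frac qL\Big].$$

The three terms are treated as follows.

(a) By Parseval's formula, the first term sums to

$$-\frac v{4L}\int|G_\eta|^2(2+\mathrm{Re}\,G_\eta)\,dy=-\frac v4\mathcal D_\eta .$$

Thus the cubic terms need no separate estimate, because the density is positive.

(b) The second term is bounded by

$$\frac CL\sum_jm_j\big|(\partial_\eta\mathcal P_\eta*G_\eta)(x_j)\big|\le\frac C{\eta L}\int\varrho_\eta|G_\eta|\,dy\le\frac C\eta\mathcal D_\eta^{1/2}.$$

(c) The third term is at most $C\eta^{-2}$.

Further, $|(\nabla\Phi)_j|\le|G_{2\eta}(x_j)|/L$ and $G_{2\eta}=\mathcal P_\eta*G_\eta$. Jensen's inequality gives $\|\nabla\Phi\|^2\le\mathcal D_\eta/L$.

Since $\mathbb E\Phi(x(t))$ is constant, the mean of $-K\Phi+\langle h,\nabla\Phi\rangle$ over $[0,\tau]$ vanishes. Hence

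$$\frac v4\mathbb E\mathcal D_\eta\le(C\eta^{-1}+\iota^{1/2})(\mathbb E\mathcal D_\eta)^{1/2}+C\eta^{-2},$$

which proves (16).

The first bound in (15) follows from $S(\Lambda)\le C\mathcal D_{1/\Lambda}$. For the second, $r_q/(vq)$ is obtained from $G_{1/q}$ by the Fourier multiplier $\psi(a/q)$, where $\psi(s)=(1-|s|)_+e^{|s|}$. The function $\psi$ has compact support and $\psi'$ has bounded variation, so its Fourier transform is $O((1+y^2)^{-1})$. By Poisson summation, the kernel of the multiplier is bounded by $C\mathcal P_{1/q}$. Therefore $|r_q|^2\le Cq^2\,\mathcal P_{1/q}*|G_{1/q}|^2$, and

$$\frac1L\sum_jm_j|r_q(x_j)|^2\le Cq^2\mathcal D_{1/q}.$$

The remaining part of $\xi_q$ is $O(q^2)$. ∎

## 5. Counting the Slow Modes

Fix $0<\Lambda\le1$. Let $J$ be the matrix whose columns are the $e_q$ with $|q|\le\Lambda$. Their number $d$ satisfies $d-1\le L\Lambda/\pi$. The next lemma shows that these waves account for nearly all the slow modes of $A$.

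**Lemma 5.** *For $x\in\Omega_\delta$ there is an orthogonal projection $\Pi_b$, of rank at most $CL\Lambda^{1/2}S(\Lambda)$, such that for all $u$*

$$\|u\|^2\le2\|J^*u\|^2+\frac{C_1}\Lambda\langle u,Au\rangle+\|\Pi_bu\|^2. \tag{17}$$

*The constant $C_1$ depends only on $\alpha$ and $m_-$.*

*Proof.* Let $n=\lfloor L\Lambda/2\pi\rfloor+1$, and consider the Fejér kernel

$$\phi(y)=\frac1{Ln}\frac{\sin^2(\pi ny/L)}{\sin^2(\pi y/L)}\le\frac2{\pi\Lambda}w''(y).$$

We can write $\phi(y)=L^{-1}\sum_{|q|\le\Lambda}\phi_qe^{iqy}$, with $0\le\phi_q\le1$ and $\phi_0=1$. For $\varrho(y)=\sum_jm_j\phi(y-x_j)$,

$$\sum_im_i\varrho(x_i)|u_i|^2=\sum_q\phi_q|\langle e_q,u\rangle|^2+\sum_{i<j}m_im_j\phi(x_i-x_j)|u_i-u_j|^2\le\|J^*u\|^2+\frac C\Lambda\langle u,Au\rangle.$$

This takes care of the particles with $\varrho(x_i)\ge1/2$. If $n=1$, then $\varrho=1$ and there are no others.

Otherwise, divide the circle into $\lceil L\Lambda^{1/2}\rceil$ equal arcs. Their length $\ell$ satisfies $\Lambda^{1/2}\le\ell^{-1}\le2\Lambda^{1/2}$. Call an arc bad if $\varrho<1/2$ somewhere on it. For $f=\varrho-1$ and any arc $I$,

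$$\sup_I|f|^2\le\ell^{-1}\int_I|f|^2+2\int_I|ff'|.$$

Also $\int|f|^2\le LS(\Lambda)$ and $\int|f'|^2\le\Lambda^2LS(\Lambda)$. Summing over the arcs, we find that at most $CL\Lambda^{1/2}S(\Lambda)$ of them are bad.

Let $\Pi_I$ project onto the indicator vector of the particles in $I$. Since $w''\ge\ell^{-2}$ within an arc,

$$\sum_{x_i\in I}m_i|u_i|^2\le\|\Pi_Iu\|^2+\frac{\ell^2}{m_-}\sum_{i<j;\ x_i,x_j\in I}m_im_jw''(x_j-x_i)|u_i-u_j|^2. \tag{18}$$

We sum this over the bad arcs and take $\Pi_b$ to be the sum of their $\Pi_I$. ∎

Let $\mathcal N(\lambda)$ be the number of eigenvalues of $A$ on $V$ which are below $\lambda$. We obtain two bounds on it.

First, we apply (18) to a division of the whole circle into arcs of length at most $(\alpha m_-/\lambda)^{1/2}$. After removing the constant vector, this gives $\mathcal N(\lambda)\le CL\lambda^{1/2}$ on $\Omega_\delta$.

Second, Eq. (17) gives $\mathcal N(\Lambda/C_1)\le d-1+\mathrm{rank}\,\Pi_b$. Together with (15) and $\mathcal N\le N$, this implies $\mathbb E\mathcal N(\lambda)\le CL(\lambda+\iota\lambda^{1/2})$.

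Taking Laplace transforms,

$$\theta(t):=\mathbb E\,\mathrm{tr}_Ve^{-tA}\le CL\min\big(t^{-1/2},\ t^{-1}+\iota\,t^{-1/2}\big). \tag{19}$$

The contribution from outside $\Omega_\delta$ is at most $Ne^{-\kappa t}\mathbb E\epsilon_\delta$. It therefore remains negligible in the sums over $k$ below.

We can transfer this bound to the propagator. Write $U(t,0)$ as a limit of products of $n$ factors $e^{-tA(x(s_l))/n}$. Hölder's inequality for the Schatten norms, followed by the inequality of arithmetic and geometric means, gives

$$\|U(t,0)|_V\|_k^k\le\frac1t\int_0^t\mathrm{tr}_Ve^{-ktA(x(s))}ds.$$

In particular,

$$\mathbb E|\mathrm{tr}\,U^k-1|\le\theta(k\beta),\qquad\mathbb E\|U(t,0)\|_2^2\le1+\theta(2t), \tag{20}$$

where $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

We now iterate once. The first bound in (19) gives $\mathbb E|F|\le CL\beta^{-1/2}$ for all $\beta>0$. By (8), the same holds for $\ln Z$. Eq. (10) then gives $\iota\le C\beta^{-3/2}$. The second bound in (19) now yields $\mathbb E|F|\le CL/\beta$ and $\ln Z\le CL/\beta$ for $\beta\ge1$. Using (10) again, we conclude that for $\beta\ge2$

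$$\iota\le C\beta^{-2},\qquad\theta(t)\le CL/t\quad(0<t\le\beta). \tag{21}$$

## 6. Propagation of Long Waves

We write $e_q(t)$ for the vector $e_q$ evaluated at $x(t)$, and $D_q=e^{-\beta v|q|}$. In this section $\beta\ge2$ and $0<|q|\le1$. By complex conjugation, we may take $q>0$ in the proofs.

**Lemma 6.** *For $0\le t\le\tau$,*

$$\mathbb E\big\|U(t,0)^*e_q(t)-e^{-v|q|t}e_q(0)\big\|^2\le Cq^2\ln\beta. \tag{22}$$

*The same bound holds for $U(t,0)e_q(0)-e^{-v|q|t}e_q(t)$. Moreover,*

$$\mathbb E\langle e_q(0),U(\tau,0)^*e_q(\tau)\rangle=e^{-v|q|\tau}\Big(1-\frac{cq^2\tau}2\Big)+O\big(|q|(|q|+\beta^{-1})\ln\beta\big). \tag{23}$$

*Proof.* Since $\partial_tU(t,0)^*=-U(t,0)^*A$, Eq. (13) gives

$$U(t,0)^*e_q(t)-e^{-vqt}e_q(0)=\int_0^te^{-vq(t-s)}U(s,0)^*\big[(-\xi_q+iqh)e_q\,ds+iq\,e_q\,dB\big]. \tag{24}$$

The additional drift outside $\Omega_\delta$ is small only in $L^1$, but this is enough. Indeed, the left side $y$ has norm at most $2$, and any decomposition $y=y_1+y_2$ gives $\|y\|^2\le\|y_1\|^2+4\|y_2\|$.

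By (15) and (21),

$$\int_0^te^{-vq(t-s)}\big(\mathbb E\|(-\xi_q+iqh)e_q\|^2\big)^{1/2}ds\le Cq(q+\beta^{-1})\min(\beta,q^{-1})+q\tau\iota^{1/2}\le Cq. \tag{25}$$

Multiplication by $e_q$ is $L^{-1/2}$ times a unitary operator. By the Itô isometry and (20), the mean square of the stochastic integral in (24) is at most

$$\frac{q^2}L\int_0^te^{-2vq(t-s)}\big[1+\min(N,\theta(2s))\big]ds\le Cq^2\ln\beta.$$

Here we used (21) and $qL\ge2\pi$. This proves (22). The second bound follows by reversing the path about the time $t/2$.

To prove (23), we take the inner product of (24) at $t=\tau$ with $e_q(0)$. The stochastic integral has mean zero. The other term is

$$\int_0^\tau e^{-vq(\tau-s)}\,\mathbb E\big\langle U(s,0)e_q(0),(-\xi_q+iqh)e_q(s)\big\rangle\,ds.$$

We replace $U(s,0)e_q(0)$ by $e^{-vqs}e_q(s)$. By the bound just proved and (25), the error is $O(q^2\sqrt{\ln\beta})$.

Now $\langle e_q,he_q\rangle=L^{-1}\sum_jm_jh_j=0$, because $h\in V$. Also

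$$\langle e_q,\xi_qe_q\rangle=\frac{cq^2}2-\frac{q^2}{2L}+2v\sum_{0<a<q}(q-a)|p_a|^2. \tag{26}$$

The last two terms have mean $O(q(q^2+\beta^{-2}))$. After multiplication by $\tau e^{-vq\tau}$, they contribute $O(q^2+q/\beta)$. ∎

Eq. (26) explains why the ordering drops out. To first order, a long wave only measures the mass-weighted average of the $c_j$.

We next pass to a full period and to powers of $U$. Here $e_q$ means $e_q(0)=e_q(\beta)$.

**Lemma 7.** *Uniformly in $k\ge1$,*

$$\mathbb E\|(U^{*k}-D_q^k)e_q\|^2\le C(|q|+\beta^{-1})^2\ln\beta, \tag{27}$$

$$\mathbb E\langle e_q,U^ke_q\rangle=D_q^k\Big(1-\frac{k\beta cq^2}2\Big)+O\big((|q|+\beta^{-1})^2\ln\beta\big). \tag{28}$$

*Proof.* Write $U=U_2U_1$, with $U_1=U(\tau,0)$ and $U_2=U(\beta,\tau)$. By invariance under time shifts, Lemma 6 applies to both factors. Since they are contractions, $(U-D_q)e_q$ and $(U^*-D_q)e_q$ have mean square $O(q^2\ln\beta)$.

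Next, put

$$U_1e_q=D_q^{1/2}e_q(\tau)+y_1,\qquad U_2^*e_q=D_q^{1/2}e_q(\tau)+y_2 .$$

Then

$$\langle e_q,Ue_q\rangle=D_q+D_q^{1/2}\big(\langle e_q(\tau),y_1\rangle+\langle y_2,e_q(\tau)\rangle\big)+\langle y_2,y_1\rangle.$$

Using (23) for the two linear terms and (22) for the last, we get

$$\mathbb E\langle e_q,(U-D_q)e_q\rangle=-D_q\,\frac{\beta cq^2}2+O\big(q(q+\beta^{-1})\ln\beta\big).$$

For a contraction $U$ and a number $0<D<1$, we have $\|(U^{*k}-D^k)e\|\le\|(U^*-D)e\|/(1-D)$. We also have the identity

$$U^k=D^k+kD^{k-1}(U-D)+(U-D)\Big[\sum_{l=0}^{k-2}(l+1)D^lU^{k-2-l}\Big](U-D).$$

The square bracket has norm at most $(1-D)^{-2}$, and $kD^{k-1}\le(1-D)^{-1}$. Both statements now follow from $q/(1-D_q)\le C(q+\beta^{-1})$. ∎

## 7. The Partition Function

We choose

$$\Lambda=C_2\,\frac{\ln\beta}\beta,\qquad C_2=\max(1,\,3C_1,\,6/v).$$

For $\beta$ in a bounded subset of $[2,\infty)$, every term in (4) is $O(L)$ and there is nothing to prove. We may therefore assume that $\Lambda\le\min(1,\pi/2m_+)$, so that $d\le N$.

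Let $\Pi$ be the orthogonal projection onto the range of $J$ at time zero, and let $\Pi^\perp=1-\Pi$. We evaluate the two parts of

$$\mathrm{tr}\,U^k=\mathrm{tr}\,\Pi U^k\Pi+\mathrm{tr}\,\Pi^\perp U^k\Pi^\perp .$$

**(a) The long waves.** On $\Omega_\delta$ the positions are distinct, so the Vandermonde matrix $J$ is injective. We write $J=I\Gamma$, where $I$ is an isometry and $\Gamma=(J^*J)^{1/2}$. The entries of $J^*J$ are $p_{q'-q}$, and its diagonal entries equal one. Hence

$$\|\Gamma-1\|_2^2\le\|J^*J-1\|_2^2\le2(d-1)S(2\Lambda).$$

By (15) and (21), this has mean $O(L\Lambda^3)$.

Let $D$ be the diagonal matrix of the $D_q$, and define $\mathcal E=J^*U^k-D^kJ^*$. Its row $q=0$ vanishes, and (27) gives $\mathbb E\|\mathcal E\|_2^2\le CL\Lambda^3\ln\beta$.

The contraction $\hat U=I^*U^kI$ satisfies $\Gamma\hat U=D^k\Gamma+\mathcal EI$. Consequently,

$$\|\hat U-D^k\|_2\le2\|\Gamma-1\|_2+\|\mathcal E\|_2,\qquad\mathrm{tr}\,\Gamma(\hat U-D^k)=\mathrm{tr}\,\mathcal EI.$$

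On the other hand, $\mathrm{tr}\,J^*U^kJ=\mathrm{tr}\,D^k+\mathrm{tr}\,\mathcal EI\Gamma$. Subtracting, we find

$$\mathrm{tr}\,\hat U-\mathrm{tr}\,J^*U^kJ=-\mathrm{tr}\,\mathcal EI(\Gamma-1)-\mathrm{tr}\,(\Gamma-1)(\hat U-D^k).$$

The right side is bounded in absolute value by $3\|\Gamma-1\|_2^2+\|\mathcal E\|_2^2$.

Now $\mathrm{tr}\,\hat U=\mathrm{tr}\,\Pi U^k\Pi$ and $\mathrm{tr}\,J^*U^kJ=\sum_{|q|\le\Lambda}\langle e_q,U^ke_q\rangle$. Thus (28) gives

$$\mathbb E\,\mathrm{tr}\,\Pi U^k\Pi=1+\sum_{0<|q|\le\Lambda}D_q^k\Big(1-\frac{k\beta cq^2}2\Big)+O(L\Lambda^3\ln\beta). \tag{29}$$

**(b) The remaining modes.** Let $R(t)=U(t,0)\Pi^\perp$ for $0\le t\le\tau$, and let $J_t$ be $J$ evaluated at $x(t)$. Since $\Pi^\perp e_q(0)=0$ for $|q|\le\Lambda$, Eq. (22) implies

$$\mathbb E\|J_t^*R(t)\|_2^2=\sum_{|q|\le\Lambda}\mathbb E\|\Pi^\perp U(t,0)^*e_q(t)\|^2\le CL\Lambda^3\ln\beta.$$

We apply (17) at time $t$ to the columns of $R(t)$. Because $R(t)$ is a contraction, $\|\Pi_bR\|_2^2\le\mathrm{rank}\,\Pi_b$, which has mean $O(L\Lambda^{5/2})$. Also $\Lambda^3\ln\beta\le C\Lambda^{5/2}$. Hence $Y(t)=\mathbb E\|R(t)\|_2^2$ satisfies

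$$Y'=-2\,\mathbb E\,\mathrm{tr}\,R^*AR\le-\frac{2\Lambda}{C_1}\big(Y-CL\Lambda^{5/2}\big).$$

It follows that $Y(\tau)\le N\beta^{-3}+CL\Lambda^{5/2}\le CL\Lambda^{5/2}$.

Reversal of the path about time zero leaves $\Pi$ unchanged and sends $U_1$ to $U_2^*$. Thus $\mathbb E\|\Pi^\perp U_2\|_2^2=Y(\tau)$ as well. Since $U^k=U_2(U_1U_2)^{k-1}U_1$,

$$\mathbb E\,|\mathrm{tr}\,\Pi^\perp U^k\Pi^\perp|\le\mathbb E\,\|\Pi^\perp U_2\|_2\,\|U_1\Pi^\perp\|_2\le CL\Lambda^{5/2}. \tag{30}$$

**(c) The sum over $k$.** We insert (29) and (30) into (7) for $k\le\beta^5$. The total error is $O(L\Lambda^{5/2}\ln\beta)$. By (19) and (20), the terms with $k>\beta^5$ contribute $O(L\beta^{-3})$.

For $t\ge1$ we have $\sum_{q\ne0}e^{-tv|q|/2}(1+tq^2)\le CL/t$. Also $e^{-\beta v\Lambda/2}\le\beta^{-3}$. We can therefore extend the sum of the main terms to all $k\ge1$ and all $q\ne0$ with a further error $O(L\beta^{-3})$. We obtain

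$$\mathbb EF=-\sum_{q\ne0}\ln(1-D_q)-\frac{\beta c}2\sum_{q\ne0}\frac{q^2D_q}{1-D_q}+O\big(L\beta^{-5/2}(\ln\beta)^{7/2}\big).$$

This holds for both $\mathbb P$ and $\mathbb Q$. By (8), it therefore holds for $\ln Z$. Letting $\delta\to0$ and using Lemma 1 completes the proof of the theorem. ∎

## 8. Low Temperature and Exclusion Statistics

We now restore $\sigma$. We take $L\to\infty$ with the densities $\rho_a=N_a/L$ converging to positive limits, along an arbitrary sequence of sectors.

**The low-lying spectrum.** Put $\beta=sL/2\pi v$ in (4), with $s>0$ fixed. The term containing $c$ is of order $1/L$, and the error is of order $L^{-3/2}(\ln L)^{7/2}$. Hence

$$Z\to\prod_{n\ge1}(1-e^{-sn})^{-2}.$$

By the continuity theorem for Laplace transforms, the ordered eigenvalues of $LK/2\pi v$ converge to the integers $l=0,1,2,\dots$. The multiplicity of $l$ is the number of pairs of partitions of total weight $l$. This proves the Gaussian spectrum proposed in Ref. [6], and shows that there are no other internal levels on the scale $1/L$.

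**The free energy.** We first include the centre of mass $X$. Suppose that the sequence of species has minimal period $N_0$. Wave functions must be invariant under the relabelling $x_j\to x_{j+N_0}$, where $x_{j+N}=x_j+L$. This operation shifts $X$ by $LN_0/N$, and acts on $\Omega$ as a symmetry of $K$ of order $N/N_0$.

Each eigenstate of $K$ may thus be chosen to combine with $e^{2\pi inX/L}$ for $n$ in one residue class modulo $N/N_0$. The sum over that class multiplies its Boltzmann weight by a factor between $e^{-\beta\pi^2N^2/2ML^2}$ and $1+L(M/2\pi\beta)^{1/2}$. This changes the logarithm of the partition function by $O(\ln N)$ at fixed temperature, which does not affect the free energy per unit length $f$.

The sums in (4) now become integrals. Every limiting value of $f$ satisfies

$$\boxed{\,f(T)=\frac{v^3}{6\pi\alpha}-\frac{\pi T^2}{6v}+\frac{\zeta(3)\,c}{\pi v^3}\,T^3+O\big(T^{7/2}|\ln T|^{7/2}\big),\qquad c=\frac{\sum_a\rho_a(1-g_{aa})}{\sum_a\rho_am_a}.\,} \tag{31}$$

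Here the volume is taken to infinity before $T\to0$. The error is uniform over the sectors, so (31) applies equally to periodic, random and segregated orderings.

By uniformity, summing over all sectors adds only the mixing term $-T\sum_a\rho_a\ln(\rho/\rho_a)$, where $\rho=\sum_a\rho_a$. In particular, there is no term of order $T^{3/2}$. The quadratic branches found in Ref. [11] would give such a term if they were independent gapless bosons.

The energy per unit length is $f-Tf'$. Since all levels scale as $L^{-2}$, the pressure is twice this. Differentiating (31) term by term gives

$$P\simeq\frac{v^3}{3\pi\alpha}+\frac{\pi T^2}{3v}-\frac{4\zeta(3)c}{\pi v^3}T^3,\qquad\frac{C_V}L\simeq\frac{\pi T}{3v}-\frac{6\zeta(3)c}{\pi v^3}T^2. \tag{32}$$

These two formulas hold in the following precise sense. Replace $T$ by $sT$ and integrate against any smooth function of $s$ with compact support in $(0,\infty)$. Integration by parts in the finite system moves the derivatives onto that function. The errors are then $O(T^{7/2}|\ln T|^{7/2})$ and $O(T^{5/2}|\ln T|^{7/2})$ respectively.

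**The effective statistics.** For a single species, $c=(1-g)/m$, and (31) agrees with the known expansion for the ideal exclusion gas [7]. In general, the three terms in (31) determine $v$, $\alpha$ and $c$. The function $1/m-\alpha m$ decreases from $+\infty$ to $-\infty$ on $m>0$. There is therefore exactly one single species gas which has the same three terms. Its parameters are given by

$$\frac1{\sqrt{g_*}}-\sqrt{g_*}=\frac{\sum_a\rho_a(1-g_{aa})}{\sum_a\rho_a\sqrt{g_{aa}}},\qquad m_*=\sqrt{\frac{g_*}\alpha},\qquad\rho_*=\frac\sigma{m_*}. \tag{33}$$

They are independent of the sector. We note that $g_*=1$ precisely when the average of $g_{aa}$ over the particles is one. We also note that $\rho_*$ is in general different from $\rho$.

**Mutual statistics.** Finally, we compare with the ideal gas of $\nu\ge2$ species having the statistics matrix $g_{ab}=\alpha m_am_b$. As in the asymptotic Bethe ansatz of Ref. [6], exclusion acts between particles of equal velocity $u$.

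Let $n_a(u)$ be the densities per unit length and velocity. The densities of vacancies are $m_ay$, where $y=1/2\pi-\alpha\sum_bm_bn_b\ge0$. The Haldane-Wu free energy [3,4] is the infimum, at fixed $\int n_a\,du=\rho_a$, of

$$\int du\sum_a\Big[\tfrac12m_au^2n_a-T\,\mathcal S(n_a,m_ay)\Big], \tag{34}$$

where $\mathcal S(n,n')=(n+n')\ln(n+n')-n\ln n-n'\ln n'$.

A trial distribution is enough for our purpose. Put

$$z=\frac{u^2-u_F^2}{2T},\qquad \lambda(s)=-\sum_am_a\ln(1-e^{-m_as}),$$

and define $s>0$ by $z=s-\alpha\lambda(s)$. For $|u|>u_F-\varepsilon$, with a small fixed $\varepsilon$, take $n_a=m_ay/(e^{m_as}-1)$. For smaller $|u|$, take $y=0$ and share the mass among the species so as to meet the constraints.

In the outer region, $\sum_am_an_a=-(2\pi)^{-1}d\lambda/dz$. The function $\lambda-\max(-z,0)/\alpha$ decays exponentially in $|z|$, so the constraint on the total mass gives $u_F=v+O(T^2)$. The integral of this function over $z$ is $\int_0^\infty\lambda\,ds=\nu\pi^2/6$.

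The integrand of (34), minus $\frac12u_F^2\sum_am_an_a$, equals $-T\lambda/2\pi$ in the outer region and $Tz/2\pi\alpha$ in the inner one. The trial value is therefore

$$\frac{\sigma u_F^2}2-\frac{u_F^3}{3\pi\alpha}-\frac{\nu\pi T^2}{6u_F}+O(T^3)=\frac{v^3}{6\pi\alpha}-\frac{\nu\pi T^2}{6v}+O(T^3).$$

For small $T$ this is strictly below (31). Hence no sector of the model has the free energy of this ideal mutual statistics gas.

## 9. Discussion

We have proved that the multispecies CS model has a Gaussian low-energy spectrum in every sector, and we have obtained the first correction to its conformal free energy. This correction does not depend on the ordering of the particles. Through order $T^3$, the relations $g_{ij}=\alpha m_im_j$ give rise to single species exclusion statistics with the parameter (33), and not to ideal mutual statistics.

Some questions remain. We do not expect the exponent $7/2$ in (31) to be optimal. We have not obtained the term of order $T^4$, and so cannot say whether the equivalence with a single species, or the independence of the sector, survives at that order. The last terms in (32) have been established only after smoothing in the temperature. Finally, Eq. (4) controls the shifts of order $1/L^2$ in the levels only through their thermal average, and it would be interesting to find them individually.

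## References

[1] F. Calogero, J. Math. Phys. 10, 2191, 2197 (1969).

[2] B. Sutherland, Phys. Rev. A 4, 2019 (1971); Phys. Rev. A 5, 1372 (1972).

[3] F. D. M. Haldane, Phys. Rev. Lett. 67, 937 (1991).

[4] Y.-S. Wu, Phys. Rev. Lett. 73, 922 (1994).

[5] V. Ya. Krivnov and A. A. Ovchinnikov, Theor. Math. Phys. 50, 100 (1982); P. J. Forrester, J. Phys. A 25, L607 (1992).

[6] D. Sen, *A multispecies Calogero-Sutherland model*, Nucl. Phys. B 479, 554 (1996), cond-mat/9512014.

[7] C. Nayak and F. Wilczek, Phys. Rev. Lett. 73, 2740 (1994); S. B. Isakov, D. P. Arovas, J. Myrheim and A. P. Polychronakos, Phys. Lett. A 212, 299 (1996), cond-mat/9601108.

[8] S. Meljanac, M. Mileković and A. Samsarov, *A multispecies Calogero model*, hep-th/0307126.

[9] E. Langmann, *Source identity and kernel functions for elliptic Calogero-Sutherland type systems*, arXiv:1003.0857.

[10] S. B. Isakov and S. Mashkevich, *Statistical mechanics and thermodynamics for multispecies exclusion statistics*, cond-mat/9701154.

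[11] V. Bardek, J. Feinberg and S. Meljanac, *Collective field formulation of the multispecies Calogero model and its duality symmetries*, hep-th/0611159.

[12] H. Nicolai, Phys. Lett. B 89, 341 (1980); G. Parisi and N. Sourlas, Nucl. Phys. B 206, 321 (1982); I. V. Ovchinnikov, *Introduction to supersymmetric theory of stochastics*, arXiv:1511.03393.

[13] B. Helffer and J. Sjöstrand, J. Stat. Phys. 74, 349 (1994).

[14] P. Bourgade, *Extreme gaps between eigenvalues of Wigner matrices*, J. Eur. Math. Soc. 24, 2823 (2022).

[15] P. Bourgade, K. Mody and M. Pain, *Optimal local law and central limit theorem for β-ensembles*, Commun. Math. Phys. 390, 1017 (2022).

[16] F.-Y. Wang, Probab. Theory Relat. Fields 109, 417 (1997).

[17] H. Föllmer, *Time reversal on Wiener space*, Lecture Notes in Math. 1158 (Springer, 1986); C. Léonard, *Girsanov theory under a finite entropy condition*, Séminaire de Probabilités XLIV, Lecture Notes in Math. 2046 (Springer, 2012).
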